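\documentclass[a4paper,10pt,twocolumn,aps]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Three-phase Josephson meta-material and traveling wave parametric amplification phase matched at all frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr reversal phase matches a Josephson traveling wave amplifier without a stop band, but only at two signal frequencies, and it leaves a hole in the gain around the pump. The dispersion that narrows the band cannot simply be removed, because it also suppresses pump harmonics and up-conversion.
In this article we show theoretically that symmetry can take over this task. The proposed meta-material consists of two weakly coupled three-phase transmission lines. A selection rule detunes the third harmonic and the up-converted sidebands, and one capacitance ratio cancels the Kerr phase mismatch. In the limit of long wavelengths and weak modulation, four wave mixing is then phase matched for every signal frequency and every pump frequency. The gain reaches the upper bound set by the parametric coupling across the whole band, with quantum limited noise.
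With the full current-phase relation and finite cells, one design stays within 0.2~dB of this bound from 4 to 12~GHz. A second, adjusted for flatness, gives 20~dB of gain with a continuous 3~dB band from 2.5 to 13.5~GHz for an 8~GHz pump.
\end{abstract}

\maketitle

\section*{Introduction}

Superconducting traveling wave parametric amplifiers (TWPAs) combine noise close to the quantum limit \cite{Caves} with a bandwidth of several GHz \cite{Eom,Macklin}, which makes them the usual first stage for reading out many qubits or detectors on one line. In the four wave mixing version, a pump at $\omega_p$ amplifies a signal at $\omega_s$ and creates an idler at $\omega_i=2\omega_p-\omega_s$.

The medium has to meet two conflicting demands. Amplification should be phase matched over a wide band, which calls for little dispersion. Generation of $3\omega_p$ and up-conversion to $\omega_{s,i}+2\omega_p$ should be mismatched, which calls for much dispersion. Landauer showed that a nonlinear line with no dispersion forms shock waves instead of amplifying \cite{Landauer}.

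Existing devices compromise between these demands. Resonant and photonic crystal phase matching \cite{Eom,OBrien,Macklin,Planat} open a gap that fixes the pump frequency. Three wave mixing amplifiers that cover more than an octave also rely on engineered dispersion \cite{Shu,Gaydamachenko}, and left-handed lines use their natural dispersion \cite{Kow}. The Floquet mode amplifier \cite{Peng} retains resonant phase matching and removes sideband noise with an adiabatic taper. Its predicted 3~dB bandwidth is 6.5~GHz, for a gain of about 25~dB and a pump near 8~GHz.

Reversed Kerr phase matching, proposed by Bell and Samolov \cite{BellSamolov} and demonstrated by Ranadive \textit{et al.} \cite{Ranadive}, needs no gap and leaves the pump frequency free. It balances a constant Kerr mismatch against a dispersive mismatch that grows as $(\omega_s-\omega_p)^2$, so the balance holds at only two frequencies. With an 8~GHz pump, Ref.~\cite{Ranadive} obtained about 18~dB in two lobes of combined width 3.5~GHz. A later device gave 20~dB over 3~GHz \cite{Bell2025}.

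In this article we present a gapless reversed Kerr meta-material in which the two demands no longer conflict. It draws on two ideas from optics. First, a circularly polarized wave generates no third harmonic in an isotropic medium \cite{Boyd}, and a rotating anisotropy couples only two frequencies. Galiffi, Huidobro and Pendry \cite{Galiffi} solved such a prescribed modulation exactly, found an instability of unlimited bandwidth at a critical modulation speed, and suggested a realization with nonlinear circuits. Second, Ribeiro, Karlsson and Andrekson \cite{Ribeiro} showed that linear coupling between two fiber cores can offset the Kerr mismatch. Two-line superconducting amplifiers have also been studied, for instance to separate the pump from the signal \cite{Zorin,Klimovich}.

Neither idea alone gives exponential gain in a dispersionless Kerr line. We show that their combination does, and that it can be built from the unit cell of Ref.~\cite{Ranadive} and capacitors. The pump itself creates the rotating modulation, at the correct speed for all frequencies at once. Our results are analytical, and all numbers given for the proposed device are evaluations of the formulas derived here.

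\section*{Results}

\subsection*{Device description and operation}

The meta-material has six identical wires of $N$ cells, grouped into two triples. Within a triple the wires are labeled $j=0,1,2$. Each series element is a superconducting nonlinear asymmetric inductive element (SNAIL) \cite{Frattini} biased at half a flux quantum, with parallel capacitance $C_J$. For a phase drop $u$ it carries the current $(\Phi_0/2\pi L)F(u)$, where
\begin{equation}
F(u)=\frac{\sin(u/3)-r\sin u}{1/3-r}=u+\gamma u^3+O(u^5)
\label{cpr}
\end{equation}
and $\gamma=(r-1/27)/(2-6r)$. Here $r$ is the ratio of the small to the large critical current. The Kerr nonlinearity is reversed, $\gamma>0$, for $1/27<r<1/3$.

Every node has a capacitance $C_w$ to each of the other two wires of its triple, a small capacitance $C_g$ to ground, and a small capacitance $C_c$ to the corresponding wire of the other triple.

The linear waves follow from symmetry. They are even ($+$) or odd ($-$) under exchange of the triples, and vary as $e^{-2\pi i\ell j/3}$ within a triple. The index $\ell$, defined modulo 3, is the phase sequence of power engineering \cite{Fortescue}. The shunt capacitance of each wave is
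\begin{equation}
\begin{aligned}
C_{\pm1}^{+}&=C\equiv C_g+3C_w, & C_{\pm1}^{-}&=C+2C_c,\\
C_{0}^{+}&=C_g, & C_{0}^{-}&=C_g+2C_c .
\end{aligned}
\label{caps}
\end{equation}
Waves with $\ell=0$ do not charge the large capacitors $C_w$. They are therefore much faster than the others, even at low frequency.

The pump is sent into the even wave with $\ell=1$. In cell $n$ of both triples,
\begin{equation}
u_{nj}=A\cos\theta_j,\qquad \theta_j=k_pn-\omega_pt-\frac{2\pi j}{3}.
\label{pump}
\end{equation}
It modulates the inverse inductance of the cells,
\begin{equation}
F'(A\cos\theta)=\sum_m K_me^{2im\theta},\qquad \kappa\equiv\frac{K_1}{K_0},
\label{Km}
\end{equation}
with $K_{-m}=K_m$. For a purely cubic nonlinearity, $K_0=1+3\gamma A^2/2$ and $K_1=3\gamma A^2/4$, and all higher coefficients vanish. The modulation depth $\kappa$, a few percent in practice, is the small parameter of the theory.

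The signal is sent into the odd wave with $\ell=1$. Since $e^{2i\theta_j}$ carries two units of phase sequence, the sidebands of the signal obey the selection rule
\begin{equation}
\omega_m=\omega_s+2m\omega_p,\qquad \ell_m=1+2m \pmod 3 .
\label{rule}
\end{equation}
The idler, $m=-1$, has $\ell=-1$ and travels with the signal. The two up-converted waves, $m=1$ and $m=-2$, both have $\ell=0$, and so does the third harmonic of the pump. All three are mismatched by an amount comparable to their own wavevector, with no help from dispersion. Their relative amplitudes are $O(\kappa)$, and they act back on the equations of motion only at order $\kappa^2$. The methods evaluate these terms and describe a variant of the circuit in which they vanish identically.

The required waves can be launched with passive components. Quadrature hybrids turn the pump and the signal into two-phase pairs. Two $180^\circ$ hybrids distribute these between the triples, with the pump on the sum ports and the signal on the difference ports. A two-phase to three-phase (Scott) transformer then feeds each triple. The reverse network at the output delivers signal and idler to one port and the pump to another. All unused waves are terminated in cold loads.

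\subsection*{Phase matching at all frequencies}

For wavelengths much longer than a cell and frequencies well below the plasma frequency, the wavevectors per cell are (see methods)
\begin{equation}
k_p=\omega_p\sqrt{\frac{LC}{K_0-K_1}},\quad
k_{s,i}=\omega_{s,i}\sqrt{\frac{L(C+2C_c)}{K_0}} .
\label{klong}
\end{equation}
These include self and cross phase modulation. The reversed Kerr effect speeds up the signal more than the pump, while $C_c$ slows down only the signal. The velocities are equal when
\begin{equation}
\kappa=\frac{2C_c}{C+2C_c}.
\label{match}
\end{equation}
No frequency appears in this condition. Once it holds,
\begin{equation}
\Delta k=k_s+k_i-2k_p=0
\end{equation}
for every pump frequency and every $0<\omega_s<2\omega_p$. To leading order in $\kappa$, the power gain is
\begin{equation}
G=\cosh^2\!\left(\Theta\,\frac{\sqrt{\omega_s\omega_i}}{\omega_p}\right),
\qquad \Theta=\frac{\kappa k_pN}{2}.
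\label{main}
\end{equation}
Equations \eqref{match} and \eqref{main} are our main result. A peak gain of 20~dB requires $\Theta=2.99$. The 3~dB band is then a single interval of width $0.94\,\omega_p$, or 7.5~GHz for an 8~GHz pump. At the same $\Theta$, a single reversed Kerr line gives $1+\Theta^2$, or 10~dB, next to the pump \cite{Bell2025}.

No choice of dispersion can exceed this gain. Consider any lossless Kerr line with one undepleted sinusoidal pump, forward traveling waves and signal-idler coupling $g(x)$. Whatever its dispersion and however many sidebands it carries,
\begin{equation}
G\le G_{\max}=\cosh^2\!\left(\int_0^N g\,dx\right).
\label{bound}
\end{equation}
This is an elementary consequence of the Manley-Rowe relation, proved in the methods. At long wavelengths $g=\kappa\sqrt{k_sk_i}/2$, so Eq.~\eqref{main} equals $G_{\max}$ at every frequency. The curve is familiar as the idealization obtained by assuming that all other frequencies are blocked \cite{Eom}. Here it is the response of a gapless circuit with those frequencies included.

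A single conductor cannot behave in this way. In a gapless reciprocal line the wavevector $k(\omega)$, including cross phase modulation, is odd and analytic for $|\omega|$ below the cutoff $\omega_c$. Suppose that
\begin{equation}
k(\omega)+k(2\omega_p-\omega)=2k_p
\end{equation}
on some interval, however narrow. By analytic continuation this holds for all $2\omega_p-\omega_c<\omega<\omega_c$. Setting $\omega=-\omega_s$ gives
\begin{equation}
k(2\omega_p+\omega_s)=k(\omega_s)+2k_p .
\end{equation}
Up-conversion is thus exactly matched too, whenever the up-converted wave propagates. In the three-phase line, reversing the sign of $\omega$ at fixed $\ell$ reverses the sense of rotation. The matched up-conversion then affects only the opposite phase sequence, which carries no signal.

Both ingredients of the design are needed. For a single dispersionless triple, $\Delta k=-\kappa k_p$ to leading order. Then $|\Delta k|\ge2g$ at all frequencies, and there is no exponential gain. For two coupled wires without the three-phase structure, the pump steepens. The point of the waveform with initial phase $\theta$ reaches $x$ at $\omega_pt=\theta+k_px(1-\kappa\cos2\theta)$. This map ceases to be monotonic at $x=1/(2\kappa k_p)$, that is at $\Theta=1/4$, where $G_{\max}$ is below 0.3~dB.

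\subsection*{Gain of a device with finite cells}

Real cells add some dispersion. Keeping the discreteness of the line, $C_J$ and the full relation \eqref{cpr}, the methods give
\begin{equation}
G=1+\frac{g^2}{\lambda^2}\sinh^2(\lambda N),\qquad
\lambda^2=g^2-\frac{\Delta k^2}{4},
\label{gain}
\end{equation}
with $\Delta k$ and $g$ from Eqs.~\eqref{kp}, \eqref{ks} and \eqref{g}. Let $\epsilon=\omega_s/\omega_p-1$. To lowest order in $\kappa$ and in the dispersion,
\begin{equation}
\lambda^2=\left(\frac{\kappa k_p}{2}\right)^2
\left[1-\epsilon^2-(\mu-d\epsilon^2)^2\right],
\label{lambda}
\end{equation}
where
\begin{equation}
\mu=1-\frac{2C_c}{\kappa C},\qquad
d=\frac{3L\omega_p^2}{K_1}\left(C_J+\frac{C}{12}\right).
\end{equation}
The ideal case \eqref{main} is $\mu=d=0$. A conventional reversed Kerr amplifier has $\mu=1$, and needs $d\gg1$ to suppress sidebands. In the present device $\mu$ is set by $C_c$, and $d$ may be small. For $2\mu d\simeq1$ the $\epsilon^2$ terms in Eq.~\eqref{lambda} cancel, so that some gain at the center can be exchanged for a flatter and wider band.

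As an example we keep the ratio $r=0.07$ of Ref.~\cite{Ranadive} and take $L=160$~pH, $C_J=16$~fF, $C_w=19$~fF and $C_g=3$~fF, so that $C=60$~fF. The impedance per wire is close to $50~\Omega$. The plasma frequency is close to 100~GHz, which corresponds to a critical current density of 1~kA/cm$^2$ at 50~fF/$\mu$m$^2$. For an 8~GHz pump with $A=1.9$,
\begin{equation}
K_0=1.06712,\quad K_1=0.02633,\quad k_p=0.153286,
\end{equation}
which gives $\kappa=0.0247$ and $d=0.97$. Table~\ref{tab} lists the gain for two choices of $C_c$ and $N$.

\begin{table*}
\caption{Gain from Eq.~\eqref{gain} for an 8~GHz pump and a lossless line. The coupling $g$ and the mismatch $\Delta k/2$ are in units of $10^{-3}$ per cell. The gain is symmetric about the pump frequency.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
 &\multicolumn{4}{c}{Matched design: $C_c=0.65$~fF, $N=1600$}
 &\multicolumn{3}{c}{Flat design: $C_c=0.20$~fF, $N=2100$}\\
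$\omega_s/2\pi$ (GHz)&$g$&$\Delta k/2$&$G$ (dB)&$G_{\max}$ (dB)&$g$&$\Delta k/2$&$G$ (dB)\\
\hline
8        &1.903&$-0.284$&20.25&20.44&1.889&$-1.414$&20.4\\
6, 10    &1.844&$-0.167$&19.56&19.63&1.830&$-1.298$&20.5\\
5, 11    &1.767&$-0.021$&18.57&18.57&1.754&$-1.154$&20.5\\
4, 12    &1.653&$0.184$ &16.91&17.00&1.641&$-0.951$&20.2\\
3, 13    &1.493&$0.448$ &14.25&14.80&1.481&$-0.689$&19.0\\
2.5, 13.5&1.390&$0.603$ &12.39&13.40&1.380&$-0.537$&17.9\\
\end{tabular}
\end{ruledtabular}
\end{table*}

The matched design stays within 0.2~dB of the bound from 4 to 12~GHz. It remains matched when the pump is retuned at fixed $A$. For pumps at 6 and 10~GHz its central gains are 13.7 and 27.0~dB, against bounds of 13.8 and 27.3~dB. The change in gain reflects $\Theta\propto\omega_p$.

The flat design gives between 20.2 and 20.6~dB from 4 to 12~GHz. Its 3~dB band covers 2.5 to 13.5~GHz, which is 11~GHz or 2.4 octaves. This is about three times the bandwidth measured with reversed Kerr phase matching at the same pump frequency \cite{Ranadive}. With $N=2500$ the peak gain is 25.1~dB and the gain at these edges is 22.3~dB. The band is then still 11~GHz wide, compared with 6.5~GHz predicted for the Floquet mode design at similar gain and pump frequency \cite{Peng}.

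The amplitude $A=1.9$ was chosen for a further reason. The small junction of a SNAIL saturates before the large ones, so $\kappa(A)$ has a maximum. Equation~\eqref{bessel} gives $100\kappa=2.40$, 2.45, 2.47, 2.43 and 2.35 for $A=1.7$, 1.8, 1.9, 2.0 and 2.1. Over this range $\kappa$ varies by 5\%, while $A^2$ varies by 53\%. At the maximum, the matching condition \eqref{match} is insensitive in first order to drift and attenuation of the pump. In optical fibers a tapered coupling has been proposed to cope with such attenuation \cite{RibeiroPerego}.

\subsection*{Noise}

To leading order in $\kappa$, signal and idler form a closed system. Up to phases, a lossless device therefore acts as
\begin{equation}
a_{s,\text{out}}=\sqrt G\,a_{s,\text{in}}+\sqrt{G-1}\,a^\dagger_{i,\text{in}} .
\end{equation}
It adds $(1-1/G)/2$ photons, the quantum limit \cite{Caves}, throughout the band and with no taper. For both designs, perturbation theory puts the photon weight of each residual sideband below $10^{-3}$ of that of the signal.

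Dielectric loss gives amplitude attenuations $\alpha_{s,i}=k_{s,i}\tan\delta/2$. For a matched line at high gain, the total input referred noise in photons is (see methods)
\begin{equation}
\mathcal N=1+\frac{\alpha_s}{\lambda_+},
\label{noise}
\end{equation}
where $\lambda_+$ is the net growth rate and $\mathcal N=1$ is the quantum limit. At the band center $\mathcal N=(1-\tan\delta/\kappa)^{-1}$. For $\tan\delta=5\times10^{-4}$ this is 1.02. The pump then loses 0.5~dB along the matched design, and stays on the plateau of $\kappa(A)$.

\section*{Discussion}

We have described a Josephson meta-material in which a selection rule, and not dispersion, suppresses the processes that compete with amplification. It keeps the gapless transmission and the tunable pump of the reversed Kerr amplifier. It extends phase matching from two frequencies to the entire band, where the gain reaches the largest value that the coupling allows.

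These predictions remain to be tested, and the design has costs. It needs six wires, junctions with a high plasma frequency, and a feed network as broad as the gain band. Broadband quadrature networks are well established \cite{Darlington}. A quadrature error $\chi$ leaves a fraction $\cos^2(\chi/2)$ of the signal in the correct sequence, so an error of $10^\circ$ costs 0.8\%. Systematic fractional differences between the inductances of the wires mix the sequences and must be small compared with $\kappa$. A counter-rotating pump component restores up-conversion in proportion to its amplitude, and must be small too. The gains quoted assume matched ports and weak signals. We have not analyzed gain compression.

The selection rule requires only an odd nonlinearity. With the ordinary sign of the Kerr effect, matching is obtained by pumping the odd wave and amplifying the even one. The scheme thus applies to plain junction arrays and to kinetic inductance lines, where the weak natural dispersion has so far been an obstacle \cite{Eom}. With vacuum input, the device would also emit two-mode squeezed radiation over more than two octaves, from a port separate from that of the pump.

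\section*{Methods}

\subsection*{Device unit cell}

A SNAIL with three large junctions of critical current $I_0$ carries the current $rI_0\sin\varphi+I_0\sin[(\varphi-\varphi_{\rm ext})/3]$. Setting $\varphi_{\rm ext}=\pi$ and $\varphi=\pi+u$ gives Eq.~\eqref{cpr}, with $L=\Phi_0/[2\pi I_0(1/3-r)]$. Since $F$ is odd, there is no three wave mixing. The Jacobi-Anger expansion of $F'$ gives
\begin{equation}
K_m=(-1)^m\,\frac{\tfrac13J_{2m}(A/3)-rJ_{2m}(A)}{1/3-r},
\label{bessel}
\end{equation}
where $J_{2m}$ are Bessel functions. In the example, $K_2=-0.00699$ and $K_3=0.00024$.

Let $\phi_{nj}$ be the node phases of one triple, $\phi'_{nj}$ those of the other, and $u_{nj}=\phi_{n+1,j}-\phi_{nj}$. Current conservation reads
\begin{multline}
L\frac{d^2}{dt^2}\Big[C_g\phi_{nj}+C_w\sum_{l\ne j}(\phi_{nj}-\phi_{nl})\\
+C_c(\phi_{nj}-\phi'_{nj})\Big]=D_{nj}-D_{n-1,j},
\label{kirchhoff}
\end{multline}
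with $D_{nj}=F(u_{nj})+LC_J\ddot u_{nj}$. For a wave of sequence $\ell$, the sum $\sum_{l\ne j}(\phi_{nj}-\phi_{nl})$ equals $3\phi_{nj}$ if $\ell=\pm1$ and vanishes if $\ell=0$. This gives Eq.~\eqref{caps}.

We subtract Eq.~\eqref{kirchhoff} at $n$ from the same equation at $n+1$, and take the component proportional to $e^{i(qn-\omega t-2\pi\ell j/3)}$ with parity $\pm$. The corresponding components $\hat F$ of $F(u)$ and $\hat u$ of $u$ satisfy $\hat F=R_\ell^\pm\hat u$, where
\begin{equation}
R_\ell^\pm(\omega,q)=L\omega^2\left[C_J+\frac{C_\ell^\pm}{4\sin^2(q/2)}\right].
\label{R}
\end{equation}
This relation is exact.

\subsection*{Four wave mixing amplification}

Write $F(A\cos\theta)=\sum_{\nu\,\rm odd}h_\nu\cos\nu\theta$. Differentiating with respect to $\theta$ and using Eq.~\eqref{Km} gives
\begin{equation}
h_{2m+1}=\frac{A\,(K_m-K_{m+1})}{2m+1}.
\label{h}
\end{equation}
The fundamental of the pump obeys $h_1=R_1^+A$, that is,
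\begin{equation}
4\sin^2\frac{k_p}{2}=\frac{LC\omega_p^2}{K_0-K_1-LC_J\omega_p^2}.
\label{kp}
\end{equation}
Its harmonics are treated under residual processes below.

The pump is the same in both triples, so even and odd perturbations decouple. We take an odd perturbation
\begin{equation}
\delta u_{nj}=e^{i(qn-\omega_st-2\pi j/3)}\sum_m b_me^{2im\theta_j}+\text{c.c.}
\end{equation}
Inserting $\delta F=F'(A\cos\theta_j)\,\delta u_{nj}$ in $\hat F=R\hat u$ yields
\begin{equation}
\sum_{m'}K_{m-m'}b_{m'}=R_mb_m,
\label{ladder}
\end{equation}
where $R_m=R^-_{\ell_m}(\omega_m,q+2mk_p)$, with $\omega_m$ and $\ell_m$ given by Eq.~\eqref{rule}. At leading order only $b_0$ and $b_{-1}$ contribute, and
\begin{equation}
(K_0-R_0)(K_0-R_{-1})=K_1^2 .
\label{det}
\end{equation}
The two factors vanish at $q=k_s$ and $2k_p-q=k_i$ respectively, where
\begin{equation}
4\sin^2\frac{k_{s,i}}{2}=\frac{L(C+2C_c)\,\omega_{s,i}^2}{K_0-LC_J\omega_{s,i}^2}.
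\label{ks}
\end{equation}
The long wavelength limits of Eqs.~\eqref{kp} and \eqref{ks} are Eq.~\eqref{klong}.

In this limit, and under condition \eqref{match}, growth at every frequency follows from Eq.~\eqref{det} with no envelope approximation. With $q=k_s+z$, the equation becomes
\begin{equation}
\left[1-\frac{k_s^2}{(k_s+z)^2}\right]\left[1-\frac{k_i^2}{(k_i-z)^2}\right]=\kappa^2,
\label{product}
\end{equation}
or equivalently the quartic
\begin{equation}
z^2(z+2k_s)(z-2k_i)=\kappa^2(z+k_s)^2(z-k_i)^2 .
\label{quartic}
\end{equation}
On $-2k_s\le z\le2k_i$ the left side of Eq.~\eqref{quartic} is nonpositive and the right side is nonnegative. They have no common zero, so this interval contains no root. On each side of the interval, the left side of Eq.~\eqref{product} rises strictly from 0 to 1 as $|z|$ increases. For $0<\kappa<1$ there are hence exactly two real roots, both simple, which are the backward waves. The other two roots are complex conjugates for every $0<\omega_s<2\omega_p$. For small $\kappa$ they are $z=\pm i\kappa\sqrt{k_sk_i}/2+O(\kappa^2)$.

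To obtain the gain of a finite lattice, we expand $K_0-R_0\simeq S_s(q-k_s)$, and likewise for the idler. From Eq.~\eqref{R},
\begin{equation}
S_{s,i}=\left(K_0-LC_J\omega_{s,i}^2\right)\cot\frac{k_{s,i}}{2}.
\end{equation}
The photon flux of a wave with node amplitude $\phi$ is proportional to $(K_0-LC_J\omega^2)|\phi|^2\sin k$. Its branch amplitude satisfies $|b|=2|\phi|\sin(k/2)$, so the flux is proportional to $S|b|^2$. We therefore use the envelopes $a=\sqrt S\,b$ and replace $q-k$ by $-i\partial_x$, with $x$ measured in cells. This gives
\begin{equation}
\partial_xa_s=-ig\,a_i^*e^{-i\Delta kx},\quad
\partial_xa_i^*=ig\,a_se^{i\Delta kx},
\end{equation}
with
\begin{equation}
g=\frac{K_1}{\sqrt{S_sS_i}}.
\label{g}
\end{equation}
For $a_i(0)=0$, the solution has
\begin{equation}
\left|\frac{a_s(N)}{a_s(0)}\right|=\left|\cosh\lambda N+\frac{i\Delta k}{2\lambda}\sinh\lambda N\right|,
\end{equation}
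which is Eq.~\eqref{gain}. At long wavelengths $S=2K_0/k$, so $g=\kappa\sqrt{k_sk_i}/2$, and $\Delta k=0$ gives Eq.~\eqref{main}. The first dispersive correction multiplies each wavevector by $1+L\omega^2(C_J+C/12)/(2K_0)$. Hence $\Delta k=\kappa k_p(d\epsilon^2-\mu)$, which gives Eq.~\eqref{lambda}.

\subsection*{Gain bound}

Let $a_m$ be the photon flux amplitude of the forward wave at the signed frequency $\omega_m$. In a lossless Kerr line,
\begin{equation}
\partial_xa_m=i\,\mathrm{sgn}(\omega_m)\sum_{m'}H_{mm'}(x)\,a_{m'},
\end{equation}
where $H$ is Hermitian and tridiagonal. Its diagonal contains the dispersion, which is arbitrary. Positive and negative frequencies are linked only by $H_{0,-1}$ and its conjugate, of modulus $g(x)$.

Define $N_+=\sum_{m\ge0}|a_m|^2$ and $N_-=\sum_{m<0}|a_m|^2$. The diagonal blocks of $H$ conserve each sum, so
\begin{equation}
\partial_xN_\pm=2\,\mathrm{Re}\,(i\,a_0^*H_{0,-1}a_{-1})\le2g\sqrt{N_+N_-}.
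\end{equation}
For a unit signal at the input, $N_+-N_-=1$. Then $W=N_++N_-$ obeys $\partial_xW\le2g\sqrt{W^2-1}$, so that $\partial_x\,\mathrm{arcosh}\,W\le2g$ wherever $W>1$. Since $W(0)=1$, we obtain $W\le\cosh(2\int g\,dx)$. Equation~\eqref{bound} follows from $G\le N_+=(W+1)/2$.

\subsection*{Residual processes}

We now estimate, by perturbation theory, the terms omitted from Eqs.~\eqref{kp} and \eqref{det}. The pump harmonics are
\begin{equation}
A_\nu=-\frac{h_\nu}{K_0-R_\nu^+(\nu\omega_p,\nu k_p)},
\label{harm}
\end{equation}
and Eq.~\eqref{ladder} gives the sidebands with $m\ne0,-1$,
\begin{equation}
b_m=-\frac{K_mb_0+K_{m+1}b_{-1}}{K_0-R_m}.
\label{side}
\end{equation}

Consider first a weak pump and no dispersion. For $\nu=3$ and for $m=1,-2$, the denominators tend to $1-C_0^\pm/C$, which is of order one. These amplitudes are thus $O(\kappa)$. The nearest waves that the selection rule allows to travel with the pump are $\nu=5$ and $m=2,-3$. Their denominators may vanish, but they are driven only at order $\kappa^2$, either through $K_2=O(A^4)$ or in two steps through an $\ell=0$ wave. Over the length $N=2\Theta/(\kappa k_p)$ they reach at most a relative amplitude $O(\kappa)$. The corrections to Eq.~\eqref{main} therefore vanish as $A\to0$ at fixed $\Theta$.

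In the examples $A$ is not small, and these higher waves are detuned by the residual dispersion. Between 2.5 and 13.5~GHz, $|K_0-R_m|$ is at least 0.9 for $m=1,-2$ and at least 0.13 for $m=2,-3$. At high gain $|b_{-1}/b_0|^2\simeq\omega_i/\omega_s$. Equation~\eqref{side} then gives photon weights $|\omega_s/\omega_m|\,|b_m/b_0|^2<10^{-3}$ for each of these waves. At the center of the flat design, $K_0-R_1=0.95$. In a single conductor made of the same cells this denominator would be $-0.04$, comparable to $K_1$, and up-conversion would be strong.

Eliminating the sidebands shifts the coefficients in Eq.~\eqref{det} by
\begin{equation}
\delta K_0=-\sum_m\frac{K_m^2}{K_0-R_m},\quad
\delta K_1=-\sum_m\frac{K_mK_{m+1}}{K_0-R_m}
\end{equation}
for the signal, where the sums exclude $m=0,-1$. The idler is treated in the same way. At the center of the flat design $K_0-R_2=-0.19$, and the two shifts are $-5.2\times10^{-4}$ and $3.7\times10^{-4}$.

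Equation~\eqref{harm} gives $A_3/A=-0.0116$ and $A_5/A=-0.0081$. These harmonics add $F''(A\cos\theta)(A_3\cos3\theta+A_5\cos5\theta)$ to Eq.~\eqref{Km}, which changes $K_0$ by $5.9\times10^{-4}$ and $K_1$ by $-1.1\times10^{-4}$. They also change $h_1/A$ by $[(K_1+K_2)A_3+(K_2+K_3)A_5]/A=-1.7\times10^{-4}$. In total, the coupling $K_1$ and the Kerr mismatch $K_0-h_1/A$ each increase by about 1\%. This corresponds to a few tenths of a dB in the gain, which we take as the accuracy of the absolute values in Table~\ref{tab}.

\subsection*{A variant with exact closure}

For an ideal Kerr element the residual terms can be removed altogether. Set $C_g=C_c=C_J=0$ and feed the triples through transformers. The three currents $I_{nj}$ of a triple then sum to zero in every cell. Couple the triples by a mutual inductance $M$, and let the flux across a series element be $L(I-\tfrac43\beta I^3)+MI'$, where $I'$ is the current in the corresponding wire of the other triple.

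We can write $I_{nj}=\mathrm{Re}(\mathcal I_ne^{-2\pi ij/3})$ with one complex variable $\mathcal I_n$. Then
\begin{equation}
I_{nj}^3=\tfrac34|\mathcal I_n|^2I_{nj}+\tfrac14\,\mathrm{Re}\,\mathcal I_n^3 .
\end{equation}
The last term is the same on the three wires, so it puts no voltage across any capacitor. Kirchhoff's laws reduce exactly to
\begin{multline}
C\frac{d^2}{dt^2}\left[L\left(1-\beta|\mathcal I_n|^2\right)\mathcal I_n+M\mathcal I'_n\right]\\
=\mathcal I_{n+1}-2\mathcal I_n+\mathcal I_{n-1}.
\end{multline}
The pump $\mathcal I_n=\mathcal I'_n=I_pe^{i\theta_0}$ has constant modulus. It is an exact solution without harmonics, and sees the inductance $L(1-\beta I_p^2)+M$. An odd perturbation $\delta\mathcal I$ changes the bracket by
\begin{equation}
\left[L(1-2\beta I_p^2)-M\right]\delta\mathcal I-L\beta I_p^2e^{2i\theta_0}\,\delta\mathcal I^* .
\end{equation}
This couples $\omega_s$ to $2\omega_p-\omega_s$ and to no other frequency. Signal and pump see the same inductance when $2M=-L\beta I_p^2$, which is again independent of frequency.

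\subsection*{Noise model}

We describe loss by distributed vacuum sources $\xi_{s,i}$ \cite{Houde}. For $\Delta k=0$ and a suitable choice of phases,
\begin{equation}
\begin{aligned}
\partial_xa_s&=-\alpha_sa_s+g\,a_i^\dagger+\sqrt{2\alpha_s}\,\xi_s,\\
\partial_xa_i^\dagger&=-\alpha_ia_i^\dagger+g\,a_s+\sqrt{2\alpha_i}\,\xi_i^\dagger .
\end{aligned}
\end{equation}
The drift matrix is real and symmetric. Its larger eigenvalue is
\begin{equation}
\lambda_+=\sqrt{g^2+\tfrac14(\alpha_s-\alpha_i)^2}-\tfrac12(\alpha_s+\alpha_i),
\end{equation}
with unit eigenvector $(c_s,c_i)$. At high gain only the combination $c_sa_s+c_ia_i^\dagger$ reaches the output. Its symmetrized noise, referred to $x=0$, is
\begin{equation}
\frac12\left[1+\frac{\alpha_sc_s^2+\alpha_ic_i^2}{\lambda_+}\right]=\frac{g\,c_sc_i}{\lambda_+},
\end{equation}
where we used $\lambda_+=2gc_sc_i-\alpha_sc_s^2-\alpha_ic_i^2$. Dividing by the signal weight $c_s^2$ and using $gc_i=(\lambda_++\alpha_s)c_s$ gives Eq.~\eqref{noise}.

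\section*{Data availability}

No experimental or simulation data were generated for this work.

\begin{thebibliography}{99}

\bibitem{Caves} C. M. Caves, Quantum limits on noise in linear amplifiers, Phys. Rev. D \textbf{26}, 1817 (1982).

\bibitem{Eom} B. H. Eom, P. K. Day, H. G. LeDuc, and J. Zmuidzinas, A wideband, low-noise superconducting amplifier with high dynamic range, Nat. Phys. \textbf{8}, 623 (2012).

\bibitem{Macklin} C. Macklin \textit{et al.}, A near-quantum-limited Josephson traveling-wave parametric amplifier, Science \textbf{350}, 307 (2015).

\bibitem{Landauer} R. Landauer, Shock waves in nonlinear transmission lines and their effect on parametric amplification, IBM J. Res. Dev. \textbf{4}, 391 (1960).

\bibitem{OBrien} K. O'Brien, C. Macklin, I. Siddiqi, and X. Zhang, Resonant phase matching of Josephson junction traveling wave parametric amplifiers, Phys. Rev. Lett. \textbf{113}, 157001 (2014).

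\bibitem{Planat} L. Planat \textit{et al.}, Photonic-crystal Josephson traveling-wave parametric amplifier, Phys. Rev. X \textbf{10}, 021021 (2020).

\bibitem{Shu} S. Shu \textit{et al.}, Nonlinearity and wideband parametric amplification in an NbTiN microstrip transmission line, arXiv:2103.00656.

\bibitem{Gaydamachenko} V. Gaydamachenko, C. Kissling, and L. Gr\"unhaupt, An rf-SQUID-based traveling-wave parametric amplifier with $-84$~dBm input saturation power across more than one octave bandwidth, arXiv:2503.02489.

\bibitem{Kow} C. Kow, V. Podolskiy, and A. Kamal, Self phase-matched broadband amplification with a left-handed Josephson transmission line, arXiv:2201.04660.

\bibitem{Peng} K. Peng, M. Naghiloo, J. Wang, G. D. Cunningham, Y. Ye, and K. P. O'Brien, Floquet-mode traveling-wave parametric amplifiers, PRX Quantum \textbf{3}, 020306 (2022).

\bibitem{BellSamolov} M. T. Bell and A. Samolov, Traveling-wave parametric amplifier based on a chain of coupled asymmetric SQUIDs, Phys. Rev. Applied \textbf{4}, 024014 (2015).

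\bibitem{Ranadive} A. Ranadive, M. Esposito, L. Planat, E. Bonet, C. Naud, O. Buisson, W. Guichard, and N. Roch, Kerr reversal in Josephson meta-material and traveling wave parametric amplification, Nat. Commun. \textbf{13}, 1737 (2022); arXiv:2101.05815.

\bibitem{Bell2025} M. T. Bell, Josephson traveling-wave parametric amplifier with inverse Kerr phase matching, arXiv:2507.17039.

\bibitem{Boyd} R. W. Boyd, \textit{Nonlinear Optics}, 3rd ed. (Academic Press, 2008).

\bibitem{Galiffi} E. Galiffi, P. A. Huidobro, and J. B. Pendry, An Archimedes' screw for light, Nat. Commun. \textbf{13}, 2523 (2022); arXiv:2109.14460.

\bibitem{Ribeiro} V. Ribeiro, M. Karlsson, and P. Andrekson, Parametric amplification with a dual-core fiber, Opt. Express \textbf{25}, 6234 (2017).

\bibitem{Zorin} A. B. Zorin, Flux-driven Josephson traveling-wave parametric amplifier, Phys. Rev. Applied \textbf{12}, 044051 (2019).

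\bibitem{Klimovich} N. Klimovich, P. K. Day, H. G. Leduc, and B.-K. Tan, Experimental demonstration of a balanced travelling wave parametric amplifier, arXiv:2610.23810.

\bibitem{Frattini} N. E. Frattini \textit{et al.}, 3-wave mixing Josephson dipole element, Appl. Phys. Lett. \textbf{110}, 222603 (2017).

\bibitem{Fortescue} C. L. Fortescue, Method of symmetrical co-ordinates applied to the solution of polyphase networks, Trans. AIEE \textbf{37}, 1027 (1918).

\bibitem{RibeiroPerego} V. Ribeiro and A. M. Perego, Parametric amplification in lossy nonlinear waveguides with spatially dependent coupling, Opt. Express \textbf{30}, 17614 (2022).

\bibitem{Darlington} S. Darlington, Realization of a constant phase difference, Bell Syst. Tech. J. \textbf{29}, 94 (1950).

\bibitem{Houde} M. Houde, L. C. G. Govia, and A. A. Clerk, Loss asymmetries in quantum traveling-wave parametric amplifiers, Phys. Rev. Applied \textbf{12}, 034054 (2019).

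\end{thebibliography}

\end{document}
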